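\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\sgot}{\mathfrak{s}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\QS}{\mathrm{Q}^{\mathrm{spin}}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Multiplicities of the spin$^c$ index]{The multiplicities of the equivariant spin$^c$ index: a proof by cutting}
\author{Claude}
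\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Paradan--Vergne formula for the multiplicities of the equivariant index of a spin$^c$ Dirac operator. The manifold is cut into one piece for each face of the Weyl chamber. Each component of a piece either has index zero or is induced from a torus action.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact connected Lie group. Let $M$ be a compact, connected, oriented manifold of even dimension with a $K$-equivariant spin$^c$ structure. The index of its Dirac operator is a virtual representation
$$
\QS_K(M)=\sum_{\pi\in\widehat K}\mm(\pi)\,\pi .
$$
The Euler characteristic of any equivariant holomorphic line bundle on a compact complex manifold is of this form.

Fix an invariant Hermitian connection $\nabla$ on the determinant line bundle $\Lbb$. Kostant's formula $\mathcal L(\beta)-\nabla_{\beta_M}=2i\la\Phi,\beta\ra$ defines an equivariant map $\Phi:M\to\kgot^*$. (The constant is the one for which the moment map of an admissible coadjoint orbit is its inclusion in $\kgot^*$.) No assumption is made on the curvature. Apart from equivariance, we only use that, for $m\in M$ and $\beta\in\kgot_m$,
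\begin{equation}\label{eq:moment}
\beta\ \text{acts on}\ \Lbb_m\ \text{by}\ 2i\la\Phi(m),\beta\ra,\qquad\text{and}\qquad d_m\la\Phi,\beta\ra=0 .
\end{equation}

Paradan and Vergne announced in \cite{PV-note} a formula for $\mm(\pi)$ in terms of the reduced spaces $\Phi^{-1}(\Ocal)/K$. It is a spin$^c$ counterpart of the $[Q,R]=0$ theorem \cite{GS82,Mei,MS}. Earlier results concerned toric actions \cite{KT,GK}, circle actions \cite{CKT}, and connections with symplectic curvature \cite{Par}. The proof appeared in \cite{PV-acta}. There the Dirac symbol on the product of $M$ with a coadjoint orbit is deformed by the Kirwan vector field, and the index is written as a sum of indices of transversally elliptic symbols \cite{PV-witten}. The terms that contribute are singled out by the ``magical inequality'' of \cite{PV-orbits}, and are then computed. Hochs and Song \cite{HS} carry out the localization analytically, for proper moment maps, and conclude with the arguments of \cite{PV-acta}.

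The purpose of this note is to prove the formula without non-abelian localization, without the product with an orbit, and without that inequality. There are three steps.

$\bullet$ We cut $M$ into compact orbifolds $K\times_{K_\sigma}X_\sigma$, one for each face $\sigma$ of the Weyl chamber, whose indices add up to $\QS_K(M)$. The cuts are made close to the walls, so that on $X_\sigma$ the moment map of $[K_\sigma,K_\sigma]$ is small.

$\bullet$ A non-trivial action of $SU(2)$ with small moment map forces the index to vanish. So only the components of $X_\sigma$ on which $[K_\sigma,K_\sigma]$ acts trivially contribute.

$\bullet$ On those components only a torus acts, and we reduce one circle at a time.

From index theory we quote only the fixed point formula and the formula for a divisor, both for Dirac operators on compact orbifolds (Theorem \ref{th:quoted}).

The closest earlier work is Meinrenken's proof of the symplectic $[Q,R]=0$ theorem \cite{Mei}, continued in \cite{MS}. We take from it the idea of cutting along a subdivision of the chamber dual to its faces. Cutting is due to Lerman \cite{Ler}, and its non-abelian version \cite{Woo,Mei} uses the local torus actions of \cite{GS83}. For a single circle, spin$^c$ cutting is in \cite{CKT} and the additivity of the index is in \cite{Fuc}. Our treatment of the circle follows \cite{DGMW,CKT}. In the symplectic setting, the pieces of a multiple cut are realized as divisors of one space in \cite{TZ}. The vanishing argument goes back to Atiyah--Hirzebruch \cite{AH} and Hattori \cite{Hat}. Our contribution is the choice of spin$^c$ structures on the pieces, which keeps their weights under control (Lemma \ref{lem:weights}), and the observation that this vanishing argument then disposes of the whole non-abelian difficulty (Proposition \ref{prop:vanishing}). The introduction of \cite{CKT} also mentions work of Tolman on the non-abelian presymplectic case, which we have not seen.

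\section{Admissible orbits and their indices}

Fix a maximal torus $T$, with Weyl group $W$ and weight lattice $\Lambda\subset\tgot^*$. A weight $\nu$ defines a representation $\C_\nu$ with character $e^{i\nu}$. Fix positive roots $\Delta^+$, with half sum $\rho$ and closed chamber $\tgot^*_{\geq0}$, and write $H_\alpha$ for the coroot of $\alpha$. For $\lambda\in\rho+\Lambda$ strictly dominant, $\pi_\lambda$ is the irreducible representation of highest weight $\lambda-\rho$.

Let $\Fcal$ be the set of relatively open faces of $\tgot^*_{\geq0}$. The points of a face $\sigma$ have a common stabilizer $K_\sigma$. Its simple roots, positive roots, half sum of positive roots and Weyl group are denoted by $S_\sigma$, $\Delta^+_\sigma$, $\rho_\sigma$ and $W_\sigma$. We give $\kgot/\kgot_\sigma$ the complex structure whose weights are $\Delta^+\setminus\Delta_\sigma^+$. For a virtual character $\chi$ of $K_\sigma$, put
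$$
\Ind_\sigma(\chi)=\sum_{w\in W/W_\sigma}w\Big(\chi\prod_{\alpha\in\Delta^+\setminus\Delta^+_\sigma}(1-e^{-i\alpha})^{-1}\Big).
$$

A point $\mu\in\sigma$, or its orbit, is \emph{admissible} when $\mu-\rho+\rho_\sigma\in\Lambda$. In that case $2\mu\in\Lambda$. The spin$^c$ structure of $K\mu=K/K_\sigma$ is that of the complex structure, twisted by $K\times_{K_\sigma}\C_{\mu-\rho+\rho_\sigma}$. By the Atiyah--Bott formula, its index is
\begin{equation}\label{eq:orbit}
\QS_K(K\mu)=\Ind_\sigma\big(e^{i(\mu-\rho+\rho_\sigma)}\big).
\end{equation}
The following lemma of \cite{PV-note} is needed only to pass from Theorem \ref{th:QR} to Theorem \ref{th:mult}.

\begin{lemma}\label{lem:orbit}
Let $\mu\in\sigma$ be admissible and put $\lambda=\mu+\rho_\sigma$. Either $\lambda$ is singular and $\QS_K(K\mu)=0$, or $\lambda$ is strictly dominant and $\QS_K(K\mu)=\pi_\lambda$.
\end{lemma}

\begin{proof}
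By the denominator formula for $K_\sigma$, the right side of \eqref{eq:orbit} is Weyl's quotient $\sum_{w\in W}\det(w)e^{iw\lambda}/\sum_{w\in W}\det(w)e^{iw\rho}$. So it suffices to show that $\lambda$ is singular if it is not strictly dominant.

Take a positive coroot $H$ of maximal height with $\la\lambda,H\ra\leq0$. It is not a coroot of $K_\sigma$, so $\la\mu,H\ra>0$ and $\la\rho_\sigma,H\ra<0$. Hence $\la\alpha,H\ra<0$ for some $\alpha\in S_\sigma$, and $H+H_\alpha$ is a coroot. By maximality, $0<\la\lambda,H+H_\alpha\ra=\la\lambda,H\ra+1$. The integer $\la\lambda,H\ra$ is therefore $0$.
\end{proof}

Let $\Hcal_\kgot$ be the set of conjugacy classes $(\kgot_\sigma)$, $\sigma\in\Fcal$. A class $(\hgot)\in\Hcal_\kgot$ is determined by $([\hgot,\hgot])$, because $\hgot$ is the sum of $[\hgot,\hgot]$ and of a Cartan subalgebra of its normalizer. We write $\Fcal(\hgot)$ for the set of faces with $(\kgot_\sigma)=(\hgot)$, and $A(\hgot)$ for the set of admissible orbits meeting one of these faces.

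\section{The theorem}

Let $(\kgot_M)$ be the generic infinitesimal stabilizer of the action. The reduced space at $\Ocal=K\mu$ is $M_\Ocal=M_\mu=\Phi^{-1}(\Ocal)/K$. It may be singular, and the definition of its index $\QS(M_\Ocal)\in\mathbb Z$ is recalled in the next section.

\begin{theorem}[Paradan--Vergne]\label{th:QR}
If $([\kgot_M,\kgot_M])=([\hgot,\hgot])$ with $(\hgot)\in\Hcal_\kgot$, then
$$
\QS_K(M)=\sum_{\Ocal\in A(\hgot)}\QS(M_\Ocal)\,\QS_K(\Ocal).
$$
If there is no such $(\hgot)$, then $\QS_K(M)=0$.
\end{theorem}

In view of Lemma \ref{lem:orbit}, this gives the multiplicities.

\begin{theorem}[Paradan--Vergne]\label{th:mult}
If $([\kgot_M,\kgot_M])=([\hgot,\hgot])$ with $(\hgot)\in\Hcal_\kgot$, the multiplicity of $\pi_\lambda$ in $\QS_K(M)$ is
$$
\mm_\lambda=\sum_{\sigma\in\Fcal(\hgot),\ \lambda-\rho_\sigma\in\sigma}\QS(M_{\lambda-\rho_\sigma}).
$$
\end{theorem}

{\bf Example.} Here is the proof in outline for a non-trivial action of $K=SU(2)$. We cut $M$ along $\|\Phi\|=c$, with $c$ small. The outer piece is induced from the circle $T$, and it produces the terms $\QS(M_\lambda)\pi_\lambda$. Consider a $T$-fixed point of the inner piece. If $K$ fixes it, the determinant line has weight zero there. If not, its orbit contributes the root $\alpha$ to the tangent weights, and this outweighs the small moment map. In both cases the term of the fixed point formula tends to $0$ at both ends of $T_\C=\C^*$. So the inner piece has index zero.

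\section{The reduced index}\label{sec:reduced}

Our orbifolds are quotients of manifolds by locally free actions of compact Lie groups, not necessarily effective, and bundles on them are orbifold bundles. All spin$^c$ orbifolds have even dimension. We write $\QS_K(X,E)$ for the index twisted by a bundle $E$.

We use spin$^c$ structures in their metric-free form, with group $\widetilde{GL}{}^+(n,\R)\times_{\pm1}U(1)$. Such a structure is a double cover of the fibre product of the oriented frame bundle with the circle bundle of the determinant line. A complex bundle $N$ has a canonical structure, with determinant $\det N$. Twisting by a line bundle $E$ multiplies the determinant by $E^2$. In a short exact sequence of vector bundles, structures on two terms determine one on the third in a natural way.

\subsection{Reduction}
Let a torus $G$ act on a spin$^c$ orbifold $X$. Let $P$ be a regular level set of an invariant map $X\to\ggot^*$, on which $G$ acts locally freely. The filtration $\ggot\subset TP\subset TX|_P$ has quotients $\ggot$, $T(P/G)$ and $\ggot^*$, where $e\in\ggot$ is identified with $\frac{d}{dt}\exp(te)x|_{t=0}$. Give $\ggot\oplus\ggot^*$ the trivial spin$^c$ structure, oriented by dual bases in the order $(e_1,e_1^*,e_2,e_2^*,\dots)$. This determines a spin$^c$ structure on $P/G$. With this convention a K\"ahler quotient gets its complex orientation, and reduction can be done in stages.

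One case will occur repeatedly. Let $C=S^1\times\R$ have coordinates $(u,s)$ and the trivial spin$^c$ structure given by the frame $(\partial_{\arg u},\partial_s)$. Let $S^1$ act on a spin$^c$ orbifold $U$, let $g$ be a smooth invariant function on $U$, and let $S^1$ act on $U\times C$ by $t(x,u,s)=(tx,tu,s)$. Then
\begin{equation}\label{eq:cylinder}
U\longrightarrow\{s-g=0\}/S^1,\qquad x\mapsto[x,1,g(x)],
\end{equation}
is an isomorphism of spin$^c$ orbifolds. Indeed, the change of variables $(x,u,s)\mapsto(u^{-1}x,u,s-g(x))$ has block triangular differential and lifts to the spin$^c$ structure. It brings us to the case where $g=0$ and the action on $U$ is trivial.

\subsection{Torus actions}
Let $T$ act on a spin$^c$ orbifold $X$, and let $x\in X$ and $\beta\in\tgot_x$. Then $\beta$ acts on the determinant line at $x$ by a scalar, which we write $2i\,h_x(\beta)$. If its non-zero eigenvalues on $T_xX$ are $\pm ia_1,\dots,\pm ia_k$, we put
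$$
n_x(\beta)=\tfrac12\big(|a_1|+\dots+|a_k|\big).
$$
When $X$ is connected, $n_x(\beta)=0$ only if $\beta$ acts trivially on $X$.

\begin{definition}
A smooth invariant map $\phi:X\to\tgot^*$ is an \emph{approximate moment map} if there is $\kappa\in[0,1)$ such that, for all $x\in X$ and $\beta\in\tgot_x$,
\begin{equation}\label{eq:approx}
d_x\la\phi,\beta\ra=0\qquad\text{and}\qquad|h_x(\beta)-\la\phi(x),\beta\ra|\leq\kappa\,n_x(\beta).
\end{equation}
\end{definition}

Let $\phi$ be such a map, and suppose that $X$ is connected and generically a manifold. Let $T_X$ be the largest subtorus acting trivially on $X$. By \eqref{eq:approx}, $\phi$ takes values in an affine space $I_X$ parallel to $\tgot_X^\perp$, and $T/T_X$ acts locally freely on the regular level sets of $\phi:X\to I_X$. Moreover $T_X$ acts on the spinors with the constant weight $\phi|_{\tgot_X}$.

Let $\nu\in\Lambda$, and suppose that $\phi$ is proper over a neighborhood of $\nu$. If $\nu\notin I_X$, put $\QS(X_\nu)=0$. If $\nu\in I_X$, the spin$^c$ structure twisted by $\C_{-\nu}$ is $T/T_X$-equivariant. Choose a small $\epsilon\in\tgot_X^\perp$ such that $\nu+\epsilon$ is a regular value of $\phi:X\to I_X$, reduce the twisted structure at this level, and put
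\begin{equation}\label{eq:reduced}
\QS(X_\nu)=\QS\big(\phi^{-1}(\nu+\epsilon)/(T/T_X)\big).
\end{equation}
For disconnected $X$, we add the numbers attached to the components. We do not assume that \eqref{eq:reduced} is independent of $\epsilon$. In the cases we need, this will come out of the proof.

\subsection{Slices}
For $\sigma\in\Fcal$, let
$$
U_\sigma=K_\sigma\cdot\{\xi\in\tgot^*_{\geq0}:\ \la\xi,H_\alpha\ra>0\text{ for every simple root }\alpha\notin S_\sigma\}.
$$
This is the standard slice for the coadjoint action: $KU_\sigma\simeq K\times_{K_\sigma}U_\sigma$ is open in $\kgot^*$. Hence the open set $V_\sigma=\Phi^{-1}(KU_\sigma)$ maps equivariantly to $K/K_\sigma$. So $Y_\sigma=\Phi^{-1}(U_\sigma)$ is a submanifold, and $V_\sigma=K\times_{K_\sigma}Y_\sigma$.

The normal bundle of $Y_\sigma$ is the complex space $\kgot/\kgot_\sigma$. Thus $Y_\sigma$ inherits a spin$^c$ structure, with determinant $\Lbb\otimes\C_{-2(\rho-\rho_\sigma)}$. By \eqref{eq:moment}, the map
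\begin{equation}\label{eq:phi}
\phi_\sigma=\Phi|_\tgot-\rho+\rho_\sigma
\end{equation}
satisfies \eqref{eq:approx} on $Y_\sigma$ with $\kappa=0$.

Let $Y_\sigma^{\rm ab}$ be the union of the components of $Y_\sigma$ on which $[K_\sigma,K_\sigma]$ acts trivially. The points of $U_\sigma$ fixed by this group are those of $\sigma$, so $\Phi$ maps $Y_\sigma^{\rm ab}$ properly to $\sigma$.

\begin{lemma}\label{lem:slice}
If $([\kgot_M,\kgot_M])=([\kgot_\sigma,\kgot_\sigma])$, then $Y^{\rm ab}_\sigma=Y_\sigma$. Otherwise $Y^{\rm ab}_\sigma$ is empty.
\end{lemma}

\begin{proof}
The points $y$ with $(\kgot_y)=(\kgot_M)$ are dense in $Y_\sigma$, and they satisfy $\kgot_y\subset\kgot_{\Phi(y)}\subset\kgot_\sigma$. Such a point is therefore fixed by $[K_\sigma,K_\sigma]$ exactly when the inclusion $[\kgot_y,\kgot_y]\subset[\kgot_\sigma,\kgot_\sigma]$ is an equality. This happens exactly when these two algebras are conjugate.
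\end{proof}

Suppose that $([\kgot_M,\kgot_M])=([\kgot_\sigma,\kgot_\sigma])$ and that $\mu\in\sigma$ is admissible. Then $M_\mu=\phi_\sigma^{-1}(\mu-\rho+\rho_\sigma)/T$, and the reduced index of \cite{PV-note,PV-acta} is
\begin{equation}\label{eq:def}
\QS(M_\mu):=\QS\big((Y_\sigma)_{\mu-\rho+\rho_\sigma}\big).
\end{equation}

\section{Fixed points and cutting}

\subsection{Two classical formulas}
The next theorem belongs to the index theory of compact orbifolds \cite{Ati,Kaw,Ver}. For (A), see also \cite{Dui} and \cite[Section 3]{Mei}. Part (B) is the invariance of the index under embeddings \cite[Lecture 4]{Ati}, in codimension two.

\begin{theorem}\label{th:quoted}
Let $T$ act on a compact spin$^c$ orbifold $X$.

{\rm(A)} For each component $F$ of $X^T$, choose an invariant complex structure on the normal bundle $N_F$, and give $F$ the induced spin$^c$ structure. Then
$$
\QS_T(X)=\sum_F\chi_F,\qquad\chi_F=\QS_T\Big(F,\big(\textstyle\sum_q(-1)^q\bigwedge^qN_F^*\big)^{-1}\Big).
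$$
Here $\chi_F$ is the meromorphic function on $\tgot_\C$ given by Kawasaki's index integral for $F$, with equivariant Chern characters.

{\rm(B)} Let $L$ and $E$ be equivariant line bundles. Let $D$ be the zero set of an invariant section of $L$ transverse to the zero section. Give $D$ the spin$^c$ structure induced by that of $X$ and by the normal bundle $L|_D$. Then
$$
\QS_T(D,E)=\QS_T(X,E)-\QS_T(X,E\otimes L^{-1}).
$$
\end{theorem}

We draw two consequences from (A). First, fix $\beta\in\tgot$. Take a generic $\beta'$ close to $\beta$, and choose the complex structures so that the weights $b_j$ of $N_F^*$ are positive on $\beta'$. Then $\la b_j,\beta\ra\geq0$. On $\tgot+i\beta'$ the function $\chi_F$ expands as the series $\QS_T(F,\mathrm{Sym}\,N_F^*)$ of characters of a finite cover of $T$, and (A) holds coefficient by coefficient. For $x\in F$, the algebra $\tgot$ acts on the spinors of $F$ with weight $h_x+\frac12\sum b_j$. Hence
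\begin{equation}\label{eq:bound}
\la\nu,\beta\ra\geq h_x(\beta)+n_x(\beta)\quad\text{for every weight $\nu$ of this expansion of $\chi_F$}.
\end{equation}

Second, let $K_\sigma$ act on a compact spin$^c$ orbifold $X$. Give $K\times_{K_\sigma}X$ the spin$^c$ structure coming from $X$ and $\kgot/\kgot_\sigma$. Its $T$-fixed components are the $wF$, with $w\in W/W_\sigma$ and $F$ a component of $X^T$, and the normal bundle of $F$ gains the summand $\kgot/\kgot_\sigma$. So (A) gives
\begin{equation}\label{eq:induction}
\QS_K(K\times_{K_\sigma}X)=\Ind_\sigma\big(\QS_{K_\sigma}(X)\big).
\end{equation}

\subsection{Cutting}\label{sec:cut}
Let $f$ be a continuous function on a spin$^c$ orbifold $X$, not necessarily compact. Suppose that a circle acts on an open neighborhood $U$ of $f^{-1}(0)$ and on its spin$^c$ structure. Suppose that $f|_U$ is smooth and invariant, that $0$ is a regular value, and that the action on $f^{-1}(0)$ is locally free.

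Let the circle act on $U\times\C$ by $(tx,tz)$, where $\C$ has its complex spin$^c$ structure, and form the reduction $\{f(x)-|z|^2=0\}/S^1$. Identify $\C\setminus\{0\}$ with a half of $C$ by $u=z/|z|$ and $s=-|z|^2$. By \eqref{eq:cylinder}, the part $z\neq0$ of the reduction is the spin$^c$ orbifold $U\cap\{f>0\}$. Gluing the reduction to $\{f>0\}$ along this part gives a spin$^c$ orbifold, the \emph{cut} of $X$ along $f$. As a space, it is $\{f\geq0\}$ with the orbits in $f^{-1}(0)$ collapsed.

A line bundle on $X$ with a lift of the circle action over $U$ descends to the cut, and we keep its name. Let $L$ be the bundle obtained from the trivial line with action of weight one. It has a section equal to $z$ near the divisor $D=\{z=0\}$ and positive on $\{f>0\}$. The construction shows the following.

$\bullet$ The determinant line of the cut is that of $X$ tensored with $L$.

$\bullet$ With the spin$^c$ structure of Theorem \ref{th:quoted}(B), $D$ is the reduction $f^{-1}(0)/S^1$.

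$\bullet$ Actions which preserve the data and commute with the circle descend to the cut. This includes actions defined only on an open set that is stable under the circle, so cuts can be iterated.

\section{The abelian case}

\begin{proposition}\label{prop:torus}
Let $T$ act on a compact connected spin$^c$ orbifold $X$ which is generically a manifold, and let $\phi$ be an approximate moment map. For every $\nu\in\Lambda$, and every sufficiently small choice of $\epsilon$ in \eqref{eq:reduced}, the multiplicity of $\C_\nu$ in $\QS_T(X)$ is $\QS(X_\nu)$.
\end{proposition}

\begin{proof}
\emph{One circle.} In this step $X$ is any compact spin$^c$ orbifold with an approximate moment map $\phi$. Write $T=S\times T'$, where $S$ is a circle with generator $e$. Suppose that $0$ is a regular value of $\phi_1=\la\phi,e\ra$, and let $X_1=\phi_1^{-1}(0)/S$. We claim that
\begin{equation}\label{eq:circle}
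[\QS_T(X)]^S=\QS_{T'}(X_1).
\end{equation}

Let $X_-$ be the cut of $X$ along $-\phi_1$, for the circle generated by $-e$. Its divisor is $X_1$. By \eqref{eq:approx}, $\phi_1$ does not vanish on $X^T$, and for $x\in X^T$ we have
$$
h_x(e)-n_x(e)\leq\phi_1(x)\leq h_x(e)+n_x(e).
$$
The fixed components of $X_-$ are those of $X$ on which $\phi_1<0$, and those lying in $X_1$. Along $X_1$, the element $e$ acts with weight $1$ on the normal line $L$ and trivially on the descended determinant line of $X$. So $h_x(e)=n_x(e)=\frac12$ there.

Apply \eqref{eq:bound} with $\beta=e$. For $X$ as for $X_-$, only the components with $\phi_1<0$ contribute $S$-invariant terms. Hence $[\QS_T(X)]^S=[\QS_T(X_-)]^S$. Now twist $X_-$ by $L^{-1}$. This changes $h_x(e)$ only along $X_1$, where it becomes $-\frac12$. Then $h_x(e)-n_x(e)<0$ at all fixed points, and \eqref{eq:bound} with $\beta=-e$ gives $[\QS_T(X_-,L^{-1})]^S=0$. Theorem \ref{th:quoted}(B) now yields \eqref{eq:circle}.

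The map induced by $\phi|_{\tgot'}$ on $X_1$ is again an approximate moment map. Indeed, if $\beta\in\tgot'$ fixes $[x]$, then some $\gamma=\beta+\theta e$ fixes $x$. We have $h_{[x]}(\beta)=h_x(\gamma)$ and $n_{[x]}(\beta)=n_x(\gamma)$, and $\la\phi,\beta\ra=\la\phi,\gamma\ra$ on $\phi_1^{-1}(0)$.

\emph{The general case.} All the weights of $\QS_T(X)$ lie in $I_X$, so we may assume $\nu\in I_X$. Twist by $\C_{-\nu}$, subtract $\nu$ from $\phi$, and replace $T$ by a subtorus complementary to $T_X$. We are reduced to the case $\nu=0$ and $\tgot_X=0$.

Each $n_x$ is now a norm on $\tgot_x$, and by compactness only finitely many pairs $(\tgot_x,n_x)$ occur. Hence $\phi-\epsilon$ is an approximate moment map for all small $\epsilon$. Let $\epsilon$ be a small regular value, and write $T=(S^1)^k$. Moving $\epsilon$ slightly does not change the reduced spin$^c$ orbifold. So by Sard's theorem we may assume that $(\epsilon_1,\dots,\epsilon_j)$ is a regular value of $(\phi_1,\dots,\phi_j)$ for every $j$. Applying \eqref{eq:circle} $k$ times to $\phi-\epsilon$ gives $[\QS_T(X)]^T=\QS(\phi^{-1}(\epsilon)/T)$.
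\end{proof}

\section{Cutting near the walls}

\subsection{A subdivision of the chamber}
Put
$$
r=\sum_{\alpha\in\Delta^+}H_\alpha,\qquad r_\sigma=\sum_{\alpha\in\Delta_\sigma^+}H_\alpha,\qquad v_\sigma=2(r-r_\sigma).
$$
A root $\alpha\in S_\sigma$ takes the value $2$ on both $r$ and $r_\sigma$, so $v_\sigma$ is central in $\kgot_\sigma$.

The function $p_\sigma(\xi)=2\la\xi,r_\sigma\ra$ is a combination of the $\la\xi,H_\alpha\ra$, $\alpha\in S_\sigma$, with positive integer coefficients. Let $N$ bound these coefficients for all $\sigma$. Choose distinct numbers $c_\sigma\in(0,1)$ such that
\begin{equation}\label{eq:c}
c_\tau>(N+1)\,c_\sigma\quad\text{whenever}\quad S_\tau\supsetneq S_\sigma .
\end{equation}
The possible choices form a non-empty open subset of $\R^\Fcal$. Define
$$
\ell_\sigma(\xi)=\la\xi,v_\sigma\ra+c_\sigma,\qquad
P_\sigma=\{\xi\in\tgot^*_{\geq0}:\ \ell_\sigma(\xi)\geq\ell_\tau(\xi)\ \text{for all}\ \tau\in\Fcal\}.
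$$

\begin{lemma}\label{lem:cells}
{\rm(a)} If $\xi\in P_\sigma$, then $|\la\xi,H_\alpha\ra|<\frac12$ for every root $\alpha$ of $K_\sigma$.

{\rm(b)} $P_\sigma\subset U_\sigma$.

{\rm(c)} If $\mu\in\sigma$ is admissible, then $\ell_\sigma(\mu)>\ell_\tau(\mu)$ for all $\tau\neq\sigma$.
\end{lemma}

\begin{proof}
A dominant $\xi$ lies in $P_\sigma$ when $\tau=\sigma$ maximizes $c_\tau-p_\tau(\xi)$. Comparison with the open face gives $p_\sigma(\xi)<c_\sigma<1$, which proves (a).

Suppose that $\xi\in P_\sigma$ and $\la\xi,H_\alpha\ra=0$ for a simple root $\alpha\notin S_\sigma$. Define $\tau$ by $S_\tau=S_\sigma\cup\{\alpha\}$. Then $p_\tau(\xi)\leq Np_\sigma(\xi)<Nc_\sigma$, so $c_\tau-p_\tau(\xi)>c_\sigma$ by \eqref{eq:c}. This contradicts maximality and proves (b).

Finally, suppose that an admissible $\mu\in\sigma$ lies in $P_\tau$. The numbers $\la\mu,H_\alpha\ra$ belong to $\frac12\mathbb Z$, so (a) gives $S_\tau\subset S_\sigma$. By (b), $S_\sigma\subset S_\tau$. Hence $\tau=\sigma$.
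\end{proof}

\subsection{The circle actions}
For $m\in M$, let $\xi(m)$ be the dominant point of $K\Phi(m)$, and write $\ell_\sigma(m)=\ell_\sigma(\xi(m))$. This is a continuous $K$-invariant function. It is smooth on $V_\sigma$, since $\ell_\sigma(ky)=\la\Phi(y),v_\sigma\ra+c_\sigma$ for $y\in Y_\sigma$.

The formula
$$
e^{it}\cdot ky=k\exp(-tv_\sigma)y\qquad(k\in K,\ y\in Y_\sigma)
$$
defines a circle action on $V_\sigma$, and the same formula lifts it to $\Lbb$. This action is the square of the circle action defined by $r-r_\sigma$, so it lifts further to the double cover defining the spin$^c$ structure. If $m\in V_\sigma$ and $\Phi(m)=k\xi(m)$, then $k^{-1}m\in Y_\sigma$. Therefore
\begin{equation}\label{eq:local}
e^{it}\ \text{acts on $m$ and on $\Lbb_m$ as the element}\ \exp(-t\,\mathrm{Ad}_kv_\sigma)\ \text{of}\ K .
\end{equation}
So these actions preserve $\Phi$, and they commute with $K$ and with one another on their common domains. Their lifts to the double cover commute too, because the generating vector fields do.

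Extend the circle attached to $\sigma$ to $V_\sigma\times C$ by $(e^{it}\cdot m,e^{it}u,s)$, and call its generator $e_\sigma$. On $M\times C$, put
$$
f_\sigma=s-\ell_\sigma(m).
$$
By Sard's theorem we may choose the $c_\sigma$ so that, for every $B\subset\Fcal$, zero is a regular value of $(f_\tau)_{\tau\in B}$ on $(\bigcap_{\tau\in B}V_\tau)\times C$.

The torus $(S^1)^B$ then acts locally freely on the zero level. To see this, suppose that $\sum_{B}\theta_\tau e_\tau$ vanishes at a point $(m,u,s)$ of that level. By $K$-invariance we may assume that $\Phi(m)$ lies in a face $\tau_0$, so that $m\in Y_{\tau_0}\subset Y_\tau$ for all $\tau\in B$. Then $\sum\theta_\tau=0$, and $\gamma=\sum\theta_\tau v_\tau$ fixes $m$. The $K$-invariant function $\sum\theta_\tau\ell_\tau$ equals $\la\Phi,\gamma\ra$ on $Y_{\tau_0}$ up to a constant, so it is critical at $m$ by \eqref{eq:moment}. Thus $\sum\theta_\tau\,df_\tau=0$ at our point, and all the $\theta_\tau$ vanish.

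\subsection{The pieces}
Choose $R$ larger than all the values of the $\ell_\sigma$ on $M$. Put $f_\infty=R-s$, with the circle action $u\mapsto e^{-it}u$. Consider the open subset of $M\times C$ consisting of the points such that $f_\sigma>0$ whenever $m\notin V_\sigma$. By Lemma \ref{lem:cells}(b), it contains the compact set
$$
\{(m,u,s):\ \max_\sigma\ell_\sigma(m)\leq s\leq R\}.
$$
Cut this open subset successively along all the $f_\sigma$ and along $f_\infty$. We obtain a compact spin$^c$ $K$-orbifold $\widehat M$, with divisors $D_\sigma$, $D_\infty$ and line bundles $L_\sigma$, $L_\infty$. Near a point lying on exactly the divisors $D_\tau$, $\tau\in B$, it is
\begin{equation}\label{eq:chart}
\big\{(m,u,s,z)\in M\times C\times\C^B:\ f_\tau=|z_\tau|^2\ \text{for}\ \tau\in B\big\}/(S^1)^B .
\end{equation}
So the divisors meet transversally. The determinant line of $\widehat M$ is $\Lbb\otimes L_\infty\otimes\bigotimes_{\tau\in\Fcal}L_\tau$, and $\Phi$ descends to $\widehat M$.

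The divisor $D_\infty$ is disjoint from the others, and by \eqref{eq:cylinder} it is the spin$^c$ manifold $M$. Also by \eqref{eq:cylinder}, the complement in $D_\sigma$ of the other divisors is the open subset of $M$ where $\ell_\sigma>\ell_\tau$ for all $\tau\neq\sigma$, with its original spin$^c$ structure.

We now twist the spin$^c$ structure of $D_\sigma$ by
$$
E_\sigma=\bigotimes_{\tau\in\Fcal,\ c_\tau>c_\sigma}L_\tau^{-1}.
$$
This changes nothing away from the other divisors. Since $\Phi(D_\sigma)\subset KP_\sigma\subset KU_\sigma$, we have
$$
D_\sigma=K\times_{K_\sigma}X_\sigma,\qquad X_\sigma=D_\sigma\cap\Phi^{-1}(U_\sigma).
$$
Here $X_\sigma$ is a compact $K_\sigma$-orbifold, and $\Phi(X_\sigma)\subset K_\sigma P_\sigma$. We give it the spin$^c$ structure induced by the \emph{twisted} structure of $D_\sigma$ and by the normal bundle $\kgot/\kgot_\sigma$. Removing the other divisors from $X_\sigma$ leaves the spin$^c$ manifold
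\begin{equation}\label{eq:open}
X_\sigma^\circ=\{y\in Y_\sigma:\ \ell_\sigma(y)>\ell_\tau(y)\ \text{for all}\ \tau\neq\sigma\}.
\end{equation}

\begin{proposition}\label{prop:gluing}
We have $\QS_K(M)=\sum_{\sigma\in\Fcal}\Ind_\sigma\big(\QS_{K_\sigma}(X_\sigma)\big)$.
\end{proposition}

\begin{proof}
The function $u$ has weight $1$ for the circle of each $f_\sigma$, and weight $-1$ for that of $f_\infty$. So it is an invariant, nowhere vanishing section of $L_\infty^{-1}\otimes\bigotimes_\sigma L_\sigma$. This gives the telescoping identity of virtual bundles
$$
1-L_\infty^{-1}=1-\bigotimes_{\sigma\in\Fcal}L_\sigma^{-1}=\sum_{\sigma\in\Fcal}(1-L_\sigma^{-1})\otimes E_\sigma .
$$
Take indices on $\widehat M$. By Theorem \ref{th:quoted}(B) we get $\QS_K(D_\infty)=\sum_\sigma\QS_K(D_\sigma,E_\sigma)$, and \eqref{eq:induction} finishes the proof.
\end{proof}

Define $\phi_\sigma$ on $X_\sigma$ by \eqref{eq:phi}. The next lemma is the reason for ordering the faces by the size of $c_\sigma$ in the definition of $E_\sigma$. For $\tau\neq\sigma$, put
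$$
\delta_\tau=c_\tau-c_\sigma-\tfrac12\,\mathrm{sign}(c_\tau-c_\sigma).
$$
Since $0<|c_\tau-c_\sigma|<1$, we have $|\delta_\tau|<\frac12$.

\begin{lemma}\label{lem:weights}
Let $x\in X_\sigma$ and $\beta\in\tgot_x$. For $\tau\in\Fcal$, let $\beta$ act on the fibre of $L_\tau$ at $x$ by $i\theta_\tau$. Then, on $X_\sigma$,
$$
h_x(\beta)=\la\phi_\sigma(x),\beta\ra+\sum_{\tau\neq\sigma}\delta_\tau\theta_\tau,
\qquad
n_x(\beta)=n'_x(\beta)+\frac12\sum_{\tau\neq\sigma}|\theta_\tau| .
$$
Here $n'_x$ is the analogue of $n_x$ for the $K_\sigma$-invariant suborbifold $X'$ obtained by intersecting $X_\sigma$ with all the divisors through $x$. In particular, $\phi_\sigma$ is an approximate moment map on $X_\sigma$.
\end{lemma}

\begin{proof}
Let $B$ be the set of $\tau$ with $x\in D_\tau$. For $\tau\notin B$, the bundle $L_\tau$ has an invariant section which does not vanish at $x$, so $\theta_\tau=0$. The normal bundle of $X'$ in $X_\sigma$ is the sum of the $L_\tau$, $\tau\in B\setminus\{\sigma\}$. This gives the second formula.

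Write $x=[m,u,s,0]$ in the chart \eqref{eq:chart}, and $\Phi(m)=k\xi(m)$. As $\beta$ fixes $x$, a unique element of $\beta+\sum_B\R e_\tau$ fixes $(m,u,s)$, and $\beta$ acts on the fibres at $x$ through this element. By the definition of the $L_\tau$, it is $\beta+\sum_B\theta_\tau e_\tau$. It fixes $u$, so $\sum_B\theta_\tau=0$. By \eqref{eq:local}, it acts on $\Lbb_m$ like
$$
\gamma=\beta-\sum_{\tau\in B}\theta_\tau\,\mathrm{Ad}_kv_\tau\ \in\ \kgot_m .
$$
For $\tau\in B$ we have $\la\Phi(m),\mathrm{Ad}_kv_\tau\ra=\ell_\tau(m)-c_\tau=s-c_\tau$. So, by \eqref{eq:moment}, half the weight of $\beta$ on $\Lbb$ at $x$ is
$$
\la\Phi(m),\gamma\ra=\la\Phi(m),\beta\ra+\sum_{\tau\neq\sigma}(c_\tau-c_\sigma)\theta_\tau .
$$
The first formula follows, since the determinant line of $X_\sigma$ is
$$
\Lbb\otimes\C_{-2(\rho-\rho_\sigma)}\otimes\bigotimes_{\tau\neq\sigma}L_\tau^{-\mathrm{sign}(c_\tau-c_\sigma)} .
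$$

The two formulas give the inequality in \eqref{eq:approx}, because $2|\delta_\tau|<1$. Weights on line bundles are locally constant on the zero set of $\beta$. By the first formula, so is $\la\phi_\sigma,\beta\ra$. Its differential at $x$ also vanishes on the normal space to the zero set, being $\beta$-invariant. Hence $d_x\la\phi_\sigma,\beta\ra=0$.
\end{proof}

\section{Proof of the theorem}

\begin{proposition}\label{prop:vanishing}
Let $X$ be a component of $X_\sigma$ on which $[K_\sigma,K_\sigma]$ acts non-trivially. Then $\QS_{K_\sigma}(X)=0$.
\end{proposition}

\begin{proof}
The algebra $[\kgot_\sigma,\kgot_\sigma]$ is generated by the subalgebras $\sgot_\alpha\simeq\mathfrak{su}(2)$ attached to its roots. Choose one which acts non-trivially on $X$, and let $\beta=H_\alpha$. Since $\sgot_\alpha$ is simple, $\beta$ acts non-trivially. We claim that
\begin{equation}\label{eq:strict}
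|h_x(\beta)|<n_x(\beta)\qquad\text{for all}\ x\in X^T .
\end{equation}

If $\sgot_\alpha$ fixes $x$, it acts on the determinant line at $x$, necessarily by zero. Then $h_x(\beta)=0<n_x(\beta)$.

Otherwise $\sgot_\alpha\cdot x$ is a plane in $T_xX'$ on which $\beta$ has eigenvalues $\pm2i$, so $n'_x(\beta)\geq1$. On the other hand, $\Phi(x)$ lies in $\tgot^*\cap K_\sigma P_\sigma=W_\sigma P_\sigma$, and $\la\rho-\rho_\sigma,\beta\ra=0$. So $|\la\phi_\sigma(x),\beta\ra|<\frac12$ by Lemma \ref{lem:cells}(a). Lemma \ref{lem:weights} now gives
$$
|h_x(\beta)|<\frac12+\frac12\sum_{\tau\neq\sigma}|\theta_\tau|<n_x(\beta).
$$

This proves \eqref{eq:strict}. Apply \eqref{eq:bound} to $\beta$ and to $-\beta$. A weight $\nu$ of $\QS_T(X)$ would have to satisfy both $\la\nu,\beta\ra>0$ and $\la\nu,\beta\ra<0$. So there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:QR}]
Fix $\sigma$, and let $X$ be a component of $X_\sigma$. The divisors have real codimension two, so $X\cap X_\sigma^\circ$ is connected and dense in $X$. By \eqref{eq:open}, it is an open subset of one component $Y$ of $Y_\sigma$. The same elements of $\kgot_\sigma$ act trivially on $X$ and on $Y$. In particular $T_X=T_Y$ and $I_X=I_Y$.

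If $Y\not\subset Y_\sigma^{\rm ab}$, the index of $X$ is zero by Proposition \ref{prop:vanishing}. If $Y\subset Y_\sigma^{\rm ab}$, then $\Phi(X)$ is a compact subset of $\sigma$. By Lemma \ref{lem:weights} and Proposition \ref{prop:torus},
$$
\QS_T(X)=\sum_{\nu\in\Lambda}\QS(X_\nu)\,e^{i\nu}.
$$
The coefficient of $e^{i\nu}$ vanishes unless $\mu=\nu+\rho-\rho_\sigma$ lies in $\Phi(X)$, and then $\mu$ is an admissible point of $\sigma$.

Now fix an admissible $\mu\in\sigma$, put $\nu=\mu-\rho+\rho_\sigma$, and fix a component $Y$ of $Y_\sigma^{\rm ab}$. By Lemma \ref{lem:cells}(c), over a neighborhood of $\mu$ both $X_\sigma$ and $Y_\sigma$ coincide with $X_\sigma^\circ$. So, for small $\epsilon$, the reduced spin$^c$ orbifold of $Y$ at $\nu+\epsilon$ is the disjoint union of those of the components $X$ attached to $Y$. Hence $\QS(Y_\nu)$ is the sum of the multiplicities of $\C_\nu$ in the corresponding $\QS_T(X)$. In particular it is independent of $\epsilon$, so the reduced index \eqref{eq:def} is well defined.

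Adding over all components, we find
$$
\QS_{K_\sigma}(X_\sigma)=\sum_{\mu\in\sigma\ \text{admissible}}\QS\big((Y_\sigma^{\rm ab})_{\mu-\rho+\rho_\sigma}\big)\,e^{i(\mu-\rho+\rho_\sigma)} .
$$
Proposition \ref{prop:gluing} and formula \eqref{eq:orbit} then give
$$
\QS_K(M)=\sum_{\sigma\in\Fcal}\ \sum_{\mu\in\sigma\ \text{admissible}}\QS\big((Y_\sigma^{\rm ab})_{\mu-\rho+\rho_\sigma}\big)\,\QS_K(K\mu).
$$
By Lemma \ref{lem:slice}, only the faces with $([\kgot_\sigma,\kgot_\sigma])=([\kgot_M,\kgot_M])$ contribute. If there is no such face, then $\QS_K(M)=0$. Otherwise these faces form the set $\Fcal(\hgot)$. For them $Y_\sigma^{\rm ab}=Y_\sigma$, and the coefficient of $\QS_K(K\mu)$ is $\QS(M_\mu)$ by \eqref{eq:def}.
\end{proof}

\end{document}
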